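\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\XX}{\mathbb X}
\newcommand{\HH}{\mathbb H}
\newcommand{\B}{\mathbf B}
\newcommand{\sT}{\mathsf T}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sM}{\mathsf M}
\newcommand{\dd}{\mathrm d}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hq}{/\!/}
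\DeclareMathOperator{\Map}{Map}

\title[Semistrict Lie groups, $p$-gerbes and T-duality]{Semistrict Lie $(p+1)$-groups, $p$-gerbes over torus fibrations of any type, and T-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C08; Secondary 18G45, 55R10, 55S45, 81T30}
\keywords{higher gerbes, simplicial Lie groups, T-duality, U-duality, torus fibrations}

\begin{document}

\begin{abstract}
We construct finite-dimensional simplicial Lie groups whose bundles classify $p$-gerbes over torus fibrations, for every $p$, every stage $F_i$ of the Serre filtration and every flux through the fibre. For $p=2$ and $i=1,2$ they are Lie 2-crossed modules equivalent to the weak Lie 3-groups of Tellez-Dominguez. We use them to produce higher T-duals in all degrees, including type $F_1$. For $p\ge2$ we show that no symmetric duality exists on all backgrounds of type $F_2$. A 2-gerbe of type $F_2$ over a 3-torus bundle has a dual of the same kind exactly when a canonical half of the fibre integral of its square vanishes.
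\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T=\R^n/\Z^n$ and $\Lambda^q=\Lambda^q(\Z^n)^*=H^q(T,\Z)$. A \emph{background of degree $p$} over a manifold $X$ is a principal $T$-bundle $\pi:P\to X$ together with a $p$-gerbe on $P$, that is, a geometric representative of a class in $H^{p+2}(P,\Z)$. Degree one is the setting of topological T-duality, and degree two is that of the $C$-field of M-theory. The background is \emph{of type $F_i$} if its class lies in that stage of the Serre filtration $F_{p+2}\subset\dots\subset F_0=H^{p+2}(P,\Z)$. Restricting the class to a fibre gives the \emph{flux} $G\in\Lambda^{p+2}$, and type $F_1$ means $G=0$.

For $p=1$, Bunke, Rumpf and Schick \cite{BRS} showed that T-duals exist exactly in type $F_2$. Nikolaus and Waldorf \cite{NW} expressed this through homomorphisms of Lie 2-groups
\begin{equation}\label{eq:NW}
\begin{tikzcd}
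T\BB_n^{F_2}\ar[d]&T\DD_n^{F_2}\ar[l]\ar[d]\ar[r]&T\BB_n^{F_2}\\
T\BB_n^{F_1}&T\DD_n^{F_1}\ar[l]&
\end{tikzcd}
\end{equation}
The groups $T\BB$ describe backgrounds, and the groups $T\DD$ are finite-dimensional. The arrows pointing left are homotopy equivalences. So is the remaining horizontal arrow, the \emph{right leg}, which produces the T-dual.

Tellez-Dominguez \cite[Theorem 1.1]{TD} lifted the square in \eqref{eq:NW} to $p=2$, for types $F_1$ and $F_2$, and embedded the square for $p=1$ in it by dimensional reduction. These Lie 3-groups are weak, with nontrivial compositors, associators and pentagonators. Gagliardo, Saemann and Tellez-Dominguez \cite{GST} then developed a duality for $p=2$ in type $F_2$, with connections, in which the dual is a 2-gerbe over a gerbe over a torus bundle. They too need 3-groups weaker than 2-crossed modules, and they list type $F_1$ and the passage to U-duality as open problems.

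\subsection{Main results}

Our first theorem removes the restrictions on the degree and on the type, and it requires no weak structure. A \emph{semistrict Lie $(p+1)$-group} is a simplicial Lie group whose Moore complex stops in degree $p$. For $p=2$ this is a Lie 2-crossed module. An \emph{$F_i$-background} is a background of type $F_i$ which, for $i\ge2$, comes with a lift of its class witnessing this (Definition~\ref{def:Fi}).

\begin{theorem}\label{th:A}
Let $p,n\ge1$, $0\le i\le p+2$ and $G\in\Lambda^{p+2}$, with $G=0$ unless $i=0$. There are semistrict Lie $(p+1)$-groups $T_p\BB^{F_i}_{n,G}$ and $T_p\DD^{F_i}_{n,G}$, the second one finite-dimensional, and a commutative square of strict homomorphisms
\begin{equation}\label{eq:square}
\begin{tikzcd}
T_p\BB^{F_i}_{n,G}\ar[d]&T_p\DD^{F_i}_{n,G}\ar[l]\ar[d]\\
T_{p+1}\BB^{F_i}_{n+1,G'}&T_{p+1}\DD^{F_i}_{n+1,G'}\ar[l]
\end{tikzcd}
\qquad G'=e^{n+1}\wedge G.
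\end{equation}
When $G=0$ we omit it from the notation, and then the square for $F_{i+1}$ maps to the square for $F_i$. The following hold.
\begin{enumerate}
\item The delooping of $T_p\BB^{F_0}_{n,G}$ is the stack of all backgrounds with flux $G$. The group $T_p\BB_n^{F_1}$ is equivalent to the semidirect product of $T$ with the $(p-1)$-gerbes on $T$, and $T_p\BB_n^{F_2}$ to its full subgroup on $T\times\{1\}$.
\item The horizontal arrows are homotopy equivalences. Over any manifold, isomorphism classes of bundles for either $T_p\BB^{F_i}_{n,G}$ or $T_p\DD^{F_i}_{n,G}$ correspond bijectively to isomorphism classes of $F_i$-backgrounds with flux $G$.
\item The vertical arrows are injective. On isomorphism classes of bundles they have transgression as a left inverse.
\item For $i\ge2$, $T_p\DD_n^{F_i}$ is, up to equivalence, the only smooth $(p+1)$-group homotopy equivalent to $T_p\BB_n^{F_i}$ whose homotopy sheaves are compact tori. For $p,i\in\{1,2\}$, our groups are equivalent to those of \cite{NW,TD}.
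\end{enumerate}
\end{theorem}

All these groups are defined by the single formula \eqref{eq:group}. The point is that translations preserve polynomial \v Cech--Deligne cochains of bounded degree on $T$, and that the degree bound $p+2-i$ corresponds to type $F_i$.

Having every $i$ available also yields duals. We define them in Definition~\ref{def:dual}, following the pattern of \cite{BRS,GST}. A dual is a $p$-gerbe over a tower $\hat P\to X$ of higher torus bundles, related to the given $p$-gerbe by a Poincar\'e isomorphism on $P\times_X\hat P$. In type $F_1$ the tower begins with a covering of $X$.

\begin{theorem}\label{th:B}
Let $1\le i\le p+2$. A background of degree $p$ has a $T_p$-dual of type $F_i$ if and only if it is of type $F_i$.
\end{theorem}

It remains to ask whether, as in \eqref{eq:NW}, the dual can again be a $p$-gerbe over a torus bundle.

\begin{theorem}\label{th:C}
Let $p\ge2$.
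\begin{enumerate}
\item Every homomorphism $T_p\DD_n^{F_2}\to T_p\BB_n^{F_2}$ that is a homotopy equivalence produces the same torus bundle as the one in \eqref{eq:square}, up to an element of $GL_n(\Z)$.
\item The 2-group obtained by truncating $T_p\DD_n^{F_2}$ has an automorphism changing the torus bundle in any other way if and only if $n=p+1$. In that case $SL_2(\Z)$ acts on it up to homotopy.
\item Let $(p,n)=(2,3)$. Call two $F_2$-backgrounds \emph{U-dual} if their truncations are related by $S=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Their transgressions along any circle in $T$ are then T-dual, up to a change of basis of the quotient torus. There is a natural class
\[
\omega(P,\xi)\in H^5(X,\Z),\qquad 2\,\omega(P,\xi)=\pi_*(\xi^2),
\]
such that the $F_2$-background $(P,\xi)$ has a U-dual if and only if $\omega(P,\xi)=0$.
\item There is an extension $T_2\mathbb U_3$ of $T_2\DD_3^{F_2}$ by $\B^2U(1)$, to which every element of $SL_2(\Z)\times SL_3(\Z)$ lifts, and a span
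$T_2\BB_3^{F_2}\leftarrow T_2\mathbb U_3\rightarrow T_2\BB_3^{F_2}$.
Two $F_2$-backgrounds are U-dual if and only if they are the two images of one $T_2\mathbb U_3$-bundle.
\end{enumerate}
\end{theorem}

Several ingredients are known. Describing backgrounds by the quotient of a mapping space by $T$ goes back to \cite{BS,BRS}, and such quotients are studied rationally in \cite{SV,GSS}. Infinite-dimensional symmetry groups of gerbes and higher gerbes appear in \cite{FRS,BMS,BSh}. A different approach to scalar fluxes for $p=1$, by augmented groupoids, is proposed in \cite{KS}. The use of integer-valued polynomial cochains comes from \cite{Ek,KSZ}. The averaging argument behind Theorem~\ref{th:A}(4) is standard in smooth group cohomology, see \cite{SP}, and the automorphisms of $T\DD_n^{F_2}$ were computed in \cite{Wa}. Finally, $SL_2(\Z)\times SL_3(\Z)$ is the U-duality group predicted in \cite{HT} for M-theory on a 3-torus.

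\subsection{Organization of the paper}

Section~\ref{sec:basic} fixes conventions, and Section~\ref{sec:poly} introduces polynomial cochains. In Section~\ref{sec:results}, Theorem~\ref{th:A} is obtained from Proposition~\ref{prop:group}, Theorems~\ref{th:class} and~\ref{th:red}, and Corollary~\ref{cor:compare}. The last two subsections prove Theorems~\ref{th:B} and~\ref{th:C}. Appendix~\ref{app} contains the routine verifications.

\section{Basic definitions}\label{sec:basic}

\subsection{Smooth groups and their bundles}

A \emph{stack} is a sheaf of $\infty$-groupoids on the site of smooth manifolds. Simplicial sheaves, in particular simplicial Fr\'echet manifolds, present stacks. A \emph{smooth group} is a group object $\mathcal H$ in stacks. It is a \emph{smooth $(p+1)$-group} if its homotopy sheaves vanish above degree $p$. A homomorphism is a pointed map of deloopings, and an \emph{$\mathcal H$-bundle} over $X$ is a map $X\to\B\mathcal H$. Homotopy quotients are written $\mathcal Y\hq\mathcal H$. See \cite{NSS} for this language.

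The \emph{homotopy type} functor $\mathcal Y\mapsto|\mathcal Y|$ is left adjoint to the inclusion of spaces as constant stacks. It preserves colimits and finite products, hence homotopy quotients. It sends a manifold to its usual homotopy type and a Fr\'echet space to a point; see \cite{Bu}. A homomorphism is a \emph{homotopy equivalence} if $|\B(-)|$ takes it to an equivalence.

\begin{definition}
A \emph{semistrict Lie $(p+1)$-group} is a simplicial Fr\'echet Lie group whose Moore complex $N_m=\bigcap_{j\ge1}\ker\partial_j$ is trivial for $m>p$. It is \emph{finite-dimensional} if it is so in each simplicial degree. A \emph{strict homomorphism} is a map of simplicial Lie groups.
\end{definition}

For $p=1$ and $p=2$ these are crossed modules and 2-crossed modules \cite{Co}. The latter are called Gray Lie 3-groups in \cite{TD}.

\subsection{Higher gerbes and backgrounds}

\begin{notation}
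Throughout, $\ell=p+2-i$. We write $U(1)=\R/\Z$ additively, and put $\Lambda^q_\R=\Lambda^q\otimes\R$ and $\Lambda^q_{U(1)}=\Lambda^q_\R/\Lambda^q$. The letter $\XX$ stands for either $\BB$ or $\DD$.
\end{notation}

A \emph{$p$-gerbe} on a stack is a map from it to $\B^{p+1}U(1)$. The stack of backgrounds is therefore $\Map(T,\B^{p+1}U(1))\hq T$, with $T$ acting by translation. The subgroup $F_i\subset H^{p+2}(P,\Z)$ consists of the classes that vanish over the $(i-1)$-skeleton of $X$. By the usual comparison of the Serre and Leray spectral sequences, it is the image of
\begin{equation}\label{eq:leray}
\HH^{p+2}(X,\tau_{\le\ell}R\pi_*\Z)\longrightarrow H^{p+2}(P,\Z).
\end{equation}

\begin{definition}\label{def:Fi}
An \emph{$F_i$-background} is a $T$-bundle $P$ with a class $\xi\in\HH^{p+2}(X,\tau_{\le\ell}R\pi_*\Z)$. An isomorphism is a bundle isomorphism preserving the class. We also write $\xi$ for the image under \eqref{eq:leray}.
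\end{definition}

For $i\le1$ the map \eqref{eq:leray} is injective, so nothing has been added. For $i\ge2$ the lift is extra information, as already happens for $p=1$ in \cite[Section 2.1]{NW}.

\section{Definitions regarding polynomial cochains}\label{sec:poly}

\subsection{The complexes}

Let $\sT$ be the \v Cech nerve of $\R^n\to T$. It is a simplicial Lie group equivalent to $T$, with
\[
\sT_q=\{(x_0,\dots,x_q)\in(\R^n)^{q+1}: k_a:=x_a-x_{a-1}\in\Z^n\text{ for }1\le a\le q\}.
\]
Since $\sT_q$ is Zariski dense in $(\R^n)^{q+1}$, a polynomial function on it has a unique polynomial extension, and so a degree. Consider
\begin{itemize}
\item $\mathcal Z^q$, the integer-valued polynomials on $\sT_q$ of degree at most $\ell$;
\item $\Omega^{q,r}$, the $r$-forms $\sum_If_I\,\dd x_0^I$ on $\sT_q$ with $f_I$ polynomial of degree at most $\ell-r$;
\item $\mathcal E^q=C^\infty(\sT_q,\R)$.
\end{itemize}
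Each is cosimplicial in $q$ and stable under translation by $\sT_q$. Elements of $\mathcal Z^q$ depend only on $k_1,\dots,k_q$, and they form a discrete subgroup of $\Omega^{q,0}$.

Let $\mathcal F$ be such a cosimplicial group and $\Sigma$ a finite simplicial set. Write $C^q(\Sigma,\mathcal F)$ for the normalized cochains on $\Sigma\times\sT$. These are the families $c_\sigma\in\mathcal F^q$, indexed by $\sigma\in\Sigma_q$, with $s_j^*c_{s_j\tau}=0$ for all $j$ and $\tau\in\Sigma_{q-1}$. The differential is $(\delta c)_\sigma=\sum_j(-1)^j\partial_j^*c_{\partial_j\sigma}$. Put
\[
L(\Sigma)=C(\Sigma,\mathcal Z),\qquad
E_\DD^j(\Sigma)=\bigoplus_{q+r=j,\ r\le p}C^q(\Sigma,\Omega^{\bullet,r}),\qquad
E_\BB(\Sigma)=C(\Sigma,\mathcal E).
\]
The differential $D$ is $\delta$ on $L$ and $E_\BB$. On $E_\DD$ it is $\delta+(-1)^q\dd$, with forms of degree $p+1$ discarded. Forgetting forms of positive degree is a chain map $E_\DD\to E_\BB$, and $L$ is a subcomplex of both. Define
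\[
K_\XX=E_\XX/L .
\]
We regard all these as sheaves on manifolds, and as simplicial objects through $\Sigma=\Delta^m$. An element $t\in\sT_m$ defines the automorphism $(\sigma,x)\mapsto(\sigma,x+\sigma^*t)$ of $\Delta^m\times\sT$. Pullback along it gives a strict smooth action $c\mapsto t^*c$ of $\sT$ on each complex.

\begin{lemma}\label{lem:coh}
The cohomology sheaves of these complexes on $\Delta^m$ do not depend on $m$, and are as follows.
\begin{enumerate}
\item $H^q(L)\to H^q(T,\Z)=\Lambda^q$ is an isomorphism for $q\le\ell$, and $H^q(L)=0$ for $q>\ell$.
\item $H^q(E_\DD)=\Lambda^q_\R$ for $q\le\min(p,\ell)$, and it is zero otherwise. In this range $H^q(L)\to H^q(E_\DD)$ is the inclusion, up to sign.
\item $H^0(E_\BB)=C^\infty(T,\R)$, and $H^q(E_\BB)=0$ for $q>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Eilenberg--Zilber theorem we may take $m=0$, and we may use unnormalized cochains.

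(1) The integer-valued polynomials in the entries of $k_1,\dots,k_q$ have a basis of products of binomial coefficients $\binom{k_a^b}{j}$. Grade this basis by the sum of the lower indices, which we call the weight. Then $\mathcal Z^q$ is the span of the weights up to $\ell$. By Vandermonde's identity, $\delta$ preserves weight, and the complex of all weights is the graded dual of the bar complex of $\Z[y_1,\dots,y_n]$. Its cohomology is thus $\operatorname{Ext}_{\Z[y]}(\Z,\Z)$, the exterior algebra on the cocycles $k_1^b$. In weight $q$ it lies in degree $q$ and has the basis $k_1^{b_1}\cdots k_q^{b_q}$ with $b_1<\dots<b_q$. These cup products form the standard basis of $H^q(T,\Z)$.

(2) On polynomial coefficients, the operator $(hf)(x_0,\dots,x_{q-1})=f(0,x_0,\dots,x_{q-1})$ does not raise the degree. It contracts $(\Omega^{\bullet,r},\delta)$ onto the constant $r$-forms when $r\le\ell$. Constant forms are closed, which gives the cohomology. The last assertion is the \v Cech--de Rham theorem for $T$.

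(3) Choose $\chi\in C_c^\infty(\R^n)$ whose integer translates sum to one. The contraction is $(hf)(x_0,\dots,x_{q-1})=\sum_{y\in x_0+\Z^n}\chi(y)f(y,x_0,\dots,x_{q-1})$.

Both contractions apply to smooth families, so the statements hold for sheaves.
\end{proof}

In particular $H^{p+1}(K_\XX)=H^{p+2}(L)$, which is $\Lambda^{p+2}$ for $i=0$ and zero for $i\ge1$. Translations act trivially on it.

\subsection{Twisting by a torus bundle}\label{sec:twist}

Let $K$ be one of the complexes above, and let $\sZ^j(K)\subset K^j$ be the simplicial sheaf of $j$-cocycles. A cochain on $\partial\Delta^m$ extends by zero to $\Delta^m$, so each simplicial sheaf $K^j$ is contractible. The exact sequences
\[
0\to\sZ^j(K)\to K^j\to\sZ^{j+1}(K)\to H^{j+1}(K)\to0
\]
then give $\pi_k\sZ^j(K)=H^{j-k}(K)$ and equivariant equivalences $\sZ^j(K)\simeq\Omega\sZ^{j+1}(K)$. In other words, the $\sZ^j(K)\hq\sT$ are the infinite loop objects of a complex of sheaves on $\B T$.

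Pulling this complex back along a bundle $P:X\to\B T$ gives an object $K_P$ of the derived category of sheaves on $X$. The assignment $K\mapsto K_P$ is exact. The $q$-th cohomology sheaf of $K_P$ is the sheaf of sections of $P\times_TH^q(K)$, and
\begin{equation}\label{eq:lifts}
\pi_0\{\text{lifts of $P$ to }\sZ^j(K)\hq\sT\}=\HH^j(X,K_P).
\end{equation}

The same applies to the complex $C_A$ of all smooth cochains on $\Delta^m\times\sT$ with values in $A=\Z$ or $U(1)$. The components of $\sT_q$ are contractible, so $\sZ^j(C_A)\simeq\Map(T,\B^jA)$ and $(C_\Z)_P=R\pi_*\Z$. By Lemma~\ref{lem:coh}(1), the inclusion $L\subset C_\Z$ identifies
\begin{equation}\label{eq:LP}
L_P=\tau_{\le\ell}R\pi_*\Z .
\end{equation}

\section{Constructions and results}\label{sec:results}

\subsection{The groups $T_p\DD^{F_i}_{n,G}$ and $T_p\BB^{F_i}_{n,G}$}

Choose a cocycle $\gamma\in K_\DD^{p+1}(\Delta^0)$ of class $G$, taking $\gamma=0$ if $G=0$. We use the same letter for its pullbacks to $\Delta^m$ and for their images in $K_\BB$. Define
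\begin{equation}\label{eq:group}
\begin{gathered}
(T_p\XX^{F_i}_{n,G})_m=\{(t,c)\in\sT_m\times K^p_\XX(\Delta^m): Dc=t^*\gamma-\gamma\},\\
(t_1,c_1)(t_2,c_2)=(t_1+t_2,\ t_2^*c_1+c_2).
\end{gathered}
\end{equation}
For $G=0$ this is $\sT\ltimes\sZ^p(K_\XX)$. The map $K_\DD\to K_\BB$ gives the horizontal arrows of \eqref{eq:square}. Raising $\ell$ by one gives compatible homomorphisms $T_p\XX_n^{F_{i+1}}\to T_p\XX_n^{F_i}$.

For example, a vertex of $T_p\DD_n^{F_1}$ is a translation together with a $(p-1)$-gerbe with connection on $T$, given by polynomial data. Its curvature is polynomial and periodic, hence constant. For $i=2$ the curvature is zero.

Let $\sZ^{p+1}_G(K_\XX)$ denote the cocycles of class $G$.

\begin{proposition}\label{prop:group}
Formula \eqref{eq:group} defines a semistrict Lie $(p+1)$-group, which is finite-dimensional for $\XX=\DD$ and independent of $\gamma$ up to isomorphism. Moreover
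\begin{equation}\label{eq:deloop}
\B T_p\XX^{F_i}_{n,G}\simeq\sZ^{p+1}_G(K_\XX)\hq\sT .
\end{equation}
\end{proposition}

\begin{proof}
The simplicial group $\sT\ltimes K_\XX^p$ acts on $\sZ^{p+1}_G(K_\XX)$ by $z\cdot(t,c)=t^*z-Dc$. In each simplicial degree this action of sheaves is transitive, and \eqref{eq:group} is the stabilizer of $\gamma$. So it is a simplicial group, another choice of $\gamma$ gives a conjugate group, and its delooping is the homotopy quotient of the action. Since $K_\XX^p$ is contractible, $\sT\to\sT\ltimes K^p_\XX$ is an equivalence. This proves \eqref{eq:deloop}. The smooth structure and the Moore complex are treated in Appendix~\ref{app}.
\end{proof}

The kernel of $T_p\DD^{F_i}_{n,G}\to\sT$ is $\sZ^p(K_\DD)$, so Lemma~\ref{lem:coh} gives the homotopy sheaves. For $k\ge1$ we get $\pi_k=\Lambda^{p-k}_{U(1)}$ if $k\ge i-2$, and $\pi_k=0$ otherwise. The Lie group $\pi_0$ is $T$ for $i\ge3$ and $T\times\Lambda^p_{U(1)}$ for $i=2$. For $i\le1$ it is an extension of $T$ by $\Lambda^p_{U(1)}\times\Lambda^{p+1}$.

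\subsection{Classification of backgrounds}

Let $M=\sZ^{p+2}(L)$. By Lemma~\ref{lem:coh}(1) this is the $(i-1)$-connected cover of $\Map(T,K(\Z,p+2))$, and the whole mapping space if $i=0$. Let $M_G$ be the component of $G$.

\begin{theorem}\label{th:class}
Statements (1) and (2) of Theorem~\ref{th:A} hold. Moreover $|\B T_p\XX^{F_i}_{n,G}|\simeq M_G\hq|T|$, and homotopy classes of maps from $X$ to this space classify $F_i$-backgrounds with flux $G$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:coh} and the five lemma, the equivariant map $K_\BB\to C_{U(1)}$ is an isomorphism on $H^q$ for $q<\ell$. For $i\le1$ it therefore identifies $\sZ_G^{p+1}(K_\BB)$ with the component of $G$ in $\Map(T,\B^{p+1}U(1))$, and $\sZ^p(K_\BB)$ with $\Map(T,\B^pU(1))$. For $i=2$ we have $H^p(K_\BB)=0$, so $\sZ^p(K_\BB)$ is the component of the trivial $(p-1)$-gerbe. Together with \eqref{eq:deloop} this proves (1).

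Next put $\widetilde\sZ_\XX=\{e\in E_\XX^{p+1}:De\in L^{p+2}\}$. There are equivariant maps
\[
\sZ^{p+1}(K_\XX)\longleftarrow\widetilde\sZ_\XX\xrightarrow{\ D\ }M,
\]
compatible with the passage from $\DD$ to $\BB$. The left map is onto with contractible kernel $L^{p+1}$, so it is an equivalence of stacks. The right map is onto because $H^{p+2}(E_\XX)=0$. In each simplicial degree its target is discrete and its fibres are affine spaces, so it is an equivalence on homotopy types. By \eqref{eq:deloop}, both deloopings have homotopy type $M_G\hq|T|$, and the map between them is a homotopy equivalence.

Now fix a $T$-bundle $P$. The cohomology sheaves of $(E_\XX)_P$ are $C_X^\infty$-modules and vanish above degree $p$. Such modules are acyclic, so $\HH^j(X,(E_\XX)_P)=0$ for $j>p$. By \eqref{eq:LP}, the connecting map is an isomorphism
\[
\HH^{p+1}(X,(K_\XX)_P)\cong\HH^{p+2}(X,\tau_{\le\ell}R\pi_*\Z),
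\]
natural in $P$. By \eqref{eq:lifts} and \eqref{eq:deloop}, lifts of $P$ to $\B T_p\XX^{F_i}_{n,G}$ are thus classified by the classes $\xi$ of flux $G$. Dividing by $\operatorname{Aut}(P)$ and letting $P$ vary proves (2).

The last assertion follows in the same way from \eqref{eq:lifts} for $K=L$. Indeed, $T$-bundles and the homotopy classes of their automorphisms are given by $\pi_0$ and $\pi_1$ of $\Map(X,|\B T|)$.
\end{proof}

\begin{remark}
The definition of the complexes uses no basis of $\Z^n$. So $\sT$ may be replaced in \eqref{eq:group} by $\sT\rtimes\Gamma$, for any subgroup $\Gamma\subset GL_n(\Z)$ fixing $G$. The same proofs then classify $p$-gerbes over affine torus bundles with structure group $T\rtimes\Gamma$.
\end{remark}

\subsection{Dimensional reduction}

Use a prime for the objects attached to $(p+1,n+1,i)$, whose degree bound is $\ell+1$. Let $P'$ be a $T'$-bundle and let $P$ be its quotient by the last circle. Integration over that circle is a map $R\pi'_*\Z\to R\pi_*\Z[-1]$. Applying $\tau_{\le\ell+1}$, it takes $F_i$-backgrounds of degree $p+1$ to $F_i$-backgrounds of degree $p$. We call this \emph{transgression}.

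\begin{theorem}\label{th:red}
There are injective strict homomorphisms $T_p\XX^{F_i}_{n,G}\to T_{p+1}\XX^{F_i}_{n+1,G'}$ which make \eqref{eq:square} commute and are compatible with changing $i$. They send $(P,\xi)$ to $(P\times S^1,e^{n+1}\cup\xi)$, and transgression is a left inverse of this map.
\end{theorem}

\begin{proof}
Let $y_0,\dots,y_q$ be the last coordinates on $\sT'_q$. Then $y=y_0$ is a 0-cochain, and $\epsilon=\delta y=y_1-y_0$ is an integral cocycle representing $e^{n+1}$. Pull cochains back from $\sT$ to $\sT'$. For $c\in E_\DD$ we have $D'c=Dc+\rho c$, where $\rho c$ is the $(p+1)$-form that $D$ discards. From $D'^2=0$ we get $\delta\rho c=-\rho Dc$. Define
\[
Jc=\epsilon\cup c+y\cup\rho c .
\]
Since $y$ and $\epsilon$ have degree one, $J$ maps $E^j_\DD$ into $E'^{\,j+1}_\DD$ and $L^j$ into $L'^{\,j+1}$. Moreover
\[
D'Jc=-\epsilon\cup(Dc+\rho c)+\epsilon\cup\rho c+y\cup\delta\rho c=-JDc .
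\]
On $E_\BB$ put $Jc=\epsilon\cup c$, which satisfies the same identity. In both cases $J$ descends to $K_\XX$. It commutes with the action of $\sT\subset\sT'$, with $K_\DD\to K_\BB$, and with raising $\ell$.

The cocycle $\gamma'=-J\gamma$ has class $G'$. Using it to define the primed group, $(t,c)\mapsto((t,0),Jc)$ is a strict homomorphism. It is injective, because $c_\sigma$ is recovered from $(Jc)_{s_0\sigma}$ by restricting to
\[
x_0=x_1,\qquad y_0=0,\qquad y_1=y_2=\dots=1.
\]
This also works modulo $L$: if $\epsilon\cup c$ is an integer-valued polynomial of degree at most $\ell+1$, then $c$ is one of degree at most $\ell$.

Under \eqref{eq:deloop} the homomorphism is induced by $-J$, which acts on integral classes by $\epsilon\cup(-)$. Integration over the circle undoes this cup product.
\end{proof}

\subsection{Uniqueness and comparison with earlier models}

Call a smooth group \emph{toral} if it has finitely many nonzero homotopy sheaves and all of them, including $\pi_0$, are compact tori. The group $T_p\DD_n^{F_i}$ is toral for $i\ge2$.

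\begin{proposition}\label{prop:toral}
The functor $\mathcal H\mapsto|\B\mathcal H|$ is an equivalence of $\infty$-categories from toral groups to pointed simply connected spaces with finitely many nonzero homotopy groups, all free of finite rank. It takes the Postnikov tower of $\mathcal H$ to that of $|\B\mathcal H|$.
\end{proposition}

\begin{proof}
Let $\underline\R$ be the sheaf of smooth functions. Call a stack $\mathcal Y$ acyclic if $R\Gamma(U\times\mathcal Y,\underline\R)=C^\infty(U)$ for all manifolds $U$. A locally trivial map $f$ with acyclic fibre induces an isomorphism on $\underline\R$-cohomology, because $\underline\R\to Rf_*\underline\R$ is locally an equivalence.

Let $A=\mathfrak a/N$ be a compact torus. Integration over $A$ contracts the complex $C^\infty(U\times A^\bullet)$ onto $C^\infty(U)$, so $\B A$ is acyclic. Applying the previous remark to $U\to U\times\B^{k+1}A$ shows inductively that $\B^kA$ is acyclic for all $k\ge1$. By the Postnikov tower, $\mathcal X=\B\mathcal H$ is acyclic for every toral $\mathcal H$. Hence $\Map_*(\mathcal X,\B^{k+1}\mathfrak a)$ is contractible. The fibre sequence $\B^kA\to\B^{k+1}N\to\B^{k+1}\mathfrak a$ then gives
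\begin{equation}\label{eq:toral}
\Map_*(\mathcal X,\B^kA)\simeq\Map_*(|\mathcal X|,K(N,k+1)),\qquad K(N,k+1)=|\B^kA| .
\end{equation}

Let $\mathcal Y$ be the delooping of another toral group, and put $A_k=\pi_k\mathcal Y$. The connected group $A_1$ acts trivially on each torus $A_k$. So each Postnikov stage $\mathcal Y_k$ is the fibre of a map $\mathcal Y_{k-1}\to\B^{k+1}A_k$. Thus $\mathcal Y_{k-1}=\mathcal Y_k\hq\B^kA_k$, and $|-|$ preserves this fibre sequence. Induction with \eqref{eq:toral} gives $\Map_*(\mathcal X,\mathcal Y)\simeq\Map_*(|\mathcal X|,|\mathcal Y|)$. Finally, \eqref{eq:toral} lifts the $k$-invariants of any space as in the statement, one stage at a time. This proves essential surjectivity.
\end{proof}

For the comparison we use the following results, from \cite{NW} for $p=1$ and from \cite[Proposition 4.2 and Theorem 4.3]{TD} for $p=2$. The groups $\BB$ of types $F_1$ and $F_2$ defined there have the description in Theorem~\ref{th:A}(1), and the groups $\DD$ defined there map to them by homotopy equivalences.

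\begin{corollary}\label{cor:compare}
Statement (4) of Theorem~\ref{th:A} holds. In particular, the weak Lie 3-groups $T_2\DD_n^{F_1}$ and $T_2\DD_n^{F_2}$ of \cite{TD} are equivalent, as smooth groups, to finite-dimensional Lie 2-crossed modules.
\end{corollary}

\begin{proof}
Uniqueness follows from Proposition~\ref{prop:toral}, and the groups $\BB$ agree by Theorem~\ref{th:class}. The earlier groups $\DD$ of type $F_2$ are toral by their definitions, so they agree with ours.

In type $F_1$, both versions of $\DD$ are extensions of the discrete group $\Lambda^{p+1}$ by the toral group of type $F_2$. A split extension of this kind is a functor from $B\Lambda^{p+1}$ to toral groups. By Proposition~\ref{prop:toral}, it is determined by the fibration $|\B T_p\BB_n^{F_1}|\to B\Lambda^{p+1}$ and the induced section. So it suffices to give splittings with the same image in $T\ltimes\Map(T,\B^pU(1))$.

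The earlier groups are split by $H\mapsto(0,0,H)$. The image is an additive family of $(p-1)$-gerbes with multilinear cocycles, written $H^{low}(x,k_1,k_2)$ in \cite{TD}. These are $p$-cocycles in the quotient of $K_\DD(\Delta^0)$ by its forms of positive degree. By the proof of Lemma~\ref{lem:coh}(2), that subcomplex has no cohomology in degree $p+1$. So the cocycles lift to $K_\DD(\Delta^0)$. Lifting on a basis of $\Lambda^{p+1}$ and extending additively gives the required splitting of our group.
\end{proof}

\subsection{Higher T-duals}

Let $1\le i\le p+2$, and abbreviate $\DD^i=T_p\DD_n^{F_i}$. For $i=p+2$ all polynomials are constant, so $\DD^{p+2}=\sT\times\B^pU(1)$. Restriction to $0\in\sT$ retracts $\sZ^p(K_\DD)$ onto this $\B^pU(1)$. Let $\sM^i$ be the kernel of the retraction. The map $\sM^i\to\Map(T,\B^pU(1))$ defines a $(p-1)$-gerbe on $T\times\sM^i$, the \emph{Poincar\'e gerbe}. For $p=1$ and $i=2$, $\sM^i$ is the dual torus and this is the Poincar\'e bundle. Put
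\[
\mathcal A_1=\Lambda^{p+1},\qquad\mathcal A_j=\B^{j-2}\Lambda^{p+2-j}_{U(1)}\quad(2\le j\le p+1).
\]

\begin{definition}\label{def:dual}
A \emph{$T_p$-dual of type $F_i$} of a background $(P,\mathcal G)$ consists of
\begin{enumerate}
\item a tower $\hat P=\hat P_{p+2}\to\dots\to\hat P_i=X$ in which $\hat P_{j+1}\to\hat P_j$ is a principal $\mathcal A_j$-bundle;
\item a $p$-gerbe $\hat{\mathcal G}$ on $\hat P$;
\item an isomorphism $\psi$ between the pullbacks of $\mathcal G$ and $\hat{\mathcal G}$ to $P\times_X\hat P$.
\end{enumerate}
We require that, over small open sets $U\subset X$, there are trivializations $P\cong U\times T$ and $\hat P\simeq U\times\sM^i$, and trivializations of $\mathcal G$ and $\hat{\mathcal G}$, in which $\psi$ is the Poincar\'e gerbe.
\end{definition}

For $p=i=2$ the dual is a 2-gerbe over a $\Lambda^1_{U(1)}$-gerbe over a $\Lambda^2_{U(1)}$-bundle, as in \cite{GST}.

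\begin{proof}[Proof of Theorem~\ref{th:B}]
Write $K^{(j)}$ for the complex $K_\DD$ of type $F_j$. For $1\le j\le p+1$ we have $K^{(j+1)}\subset K^{(j)}$. Translation does not change the top-degree part of a polynomial, so $\sT$ acts trivially on the quotient. Hence $(t,c)\mapsto[c]$ is a homomorphism
\[
\DD^j\to\sZ^p(K^{(j)}/K^{(j+1)})
\]
with kernel $\DD^{j+1}$. It is onto because $H^{p+1}(K^{(j+1)})=0$. By Lemma~\ref{lem:coh} its target is equivalent to $\mathcal A_j$. Thus $\B\DD^{j+1}\to\B\DD^j$ is a principal $\mathcal A_j$-bundle.

Suppose $(P,\mathcal G)$ is of type $F_i$. By Theorem~\ref{th:class} it comes from a map $X\to\B\DD^i$. Put
\[
\hat P_j=X\times_{\B\DD^i}\B\DD^j .
\]
This is a tower as required. Over $\hat P$ the background is reduced to $\DD^{p+2}=\sT\times\B^pU(1)$. Such a reduction provides a $p$-gerbe $\hat{\mathcal G}$ on $\hat P$, and an isomorphism $\psi$ of its pullback to $P\times_X\hat P$ with the pullback of $\mathcal G$.

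Multiplication $\sM^i\times\DD^{p+2}\to\DD^i$ is an isomorphism of simplicial sheaves. So, over an open set $U$ on which the $\DD^i$-bundle is trivial, $\hat P=U\times\sM^i$. The section $\sM^i\subset\DD^i$ trivializes the $\DD^{p+2}$-bundle on it. The two resulting trivializations of the $\DD^i$-bundle on $U\times\sM^i$ differ by the inclusion $\sM^i\to\DD^i$. This says that $\psi$ is the Poincar\'e gerbe.

Conversely, suppose a dual of type $F_i$ exists. Let $N\subset X$ be an open neighbourhood of the $(i-1)$-skeleton which deformation retracts onto it. Principal $\mathcal A_j$-bundles on $N$ are classified by $H^j(N,\Lambda^{p+2-j})$, which vanishes for $j\ge i$. So $\hat P$ has a section over $N$. Restricting $\psi$ along this section shows that $\mathcal G|_{\pi^{-1}(N)}$ is pulled back from $N$. Since $H^{p+2}(N,\Z)=0$, it is trivial. Hence the background is of type $F_i$.
\end{proof}

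\subsection{The right leg and U-duality}

Let $R=R_{p,n}=M\hq|T|$ be the classifying space for $i=2$, and let $Y=Y_{p,n}$ be its 3-truncation. By Proposition~\ref{prop:toral}, $Y$ is the classifying space of the 2-group truncation of $T_p\DD_n^{F_2}$, and automorphisms of that 2-group are pointed self-equivalences of $Y$.

The space $R$ is simply connected, with
\[
\pi_2R=\Z^n\oplus\Lambda^p,\qquad\pi_kR=\Lambda^{p+2-k}\quad(k\ge3).
\]
Its loop group is $T\ltimes\Omega M$, with both factors abelian. The commutator of $t\in T$ and $c\in\Omega M$ is $\pm(t^*c-c)$. Translation along a loop $v\in\Z^n$ pulls $\beta\in H^*(T)$ back to $1\times\beta+u\times\iota_v\beta$ on $S^1\times T$, where $u$ generates $H^1(S^1)$. So the Samelson products, and with them the Whitehead products of $R$, are
\begin{equation}\label{eq:wh}
[v,v']=0,\qquad[\beta,\beta']=0,\qquad[v,\beta]=\pm\iota_v\beta\qquad(v,v'\in\Z^n,\ \beta,\beta'\in\pi_*M).
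\end{equation}
The sign depends only on degrees.

The $k$-invariant of $Y$ lies in $H^4(K(\pi_2,2),\pi_3)$, the group of quadratic maps $\pi_2\to\pi_3$. Its polarization is the Whitehead product, up to sign. As $\pi_3$ is torsion-free, the $k$-invariant is $\pm Q$, where
\[
Q(v,\alpha)=\iota_v\alpha .
\]
For $p\le n$ the values of $Q$ span $\pi_3$. Since $H^4$ and $H^5$ of $K(\pi_3,3)$ vanish, the Serre spectral sequence of $Y\to K(\pi_2,2)$ then gives
\begin{equation}\label{eq:HY}
H^3(Y,\Z)=0,\qquad H^5(Y,\Z)=\{b:\pi_2\otimes\pi_3\to\Z\mid b(x,Q(x))=0\text{ for all }x\}.
\end{equation}
By the first equality, a map from $Y$ to any $Y_{p',n'}$ is determined up to homotopy by its effect on $\pi_2$. Given $x\in\pi_2$ and $\beta\in\pi_3$, the map $S^2\vee S^3\to Y$ extends uniquely to $S^2\times S^3$. By naturality of the spectral sequence, a class $b$ takes the value $b(x,\beta)$ on this product.

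The Chern classes of the torus bundle span the annihilator of $\Lambda^p\subset\pi_2$ in $H^2$. So a self-equivalence of $R$ or $Y$ preserves the torus bundle up to $GL_n(\Z)$ exactly when it preserves $\Lambda^p$.

\begin{proof}[Proof of Theorem~\ref{th:C}]
If $n<p$ then $\Lambda^p=0$, and (1) and (2) are trivial. Assume $2\le p\le n$.

(1) Two homotopy equivalences differ by a self-equivalence of $R$. For $v\ne0$, the contraction $\iota_v$ is nonzero on $\pi_3=\Lambda^{p-1}$. By \eqref{eq:wh},
\[
\Lambda^p=\{x\in\pi_2R:[x,\pi_3R]=0\},
\]
and every self-equivalence preserves this subgroup.

(2) If $n=p$, the zero set of $Q$ is $\Z^n\cup\Lambda^p$. These two subgroups have different ranks, so each is preserved.

If $n\ge p+2$, consider the rank of $[x,-]:\pi_2\to\pi_3$. It equals $p$ when $x$ is a standard basis vector of $\Lambda^p$. When $x=(v,\alpha)$ with $v\ne0$, it is at least
\[
\operatorname{rk}(\iota_v|_{\Lambda^p})=\tbinom{n-1}{p-1}\ge n-1>p .
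\]
So the basis vectors of $\Lambda^p$ are sent into $\Lambda^p$.

If $n=p+1$, choose a generator $\vol\in\Lambda^n$ and write $\alpha=\iota_w\vol$ with $w\in\Z^n$. Then $Q=\iota_v\iota_w\vol$ is invariant under $SL_2(\Z)$ acting on the pair $(v,w)$. Each element therefore lifts to a self-equivalence of $Y$, which is unique up to homotopy and is the identity on $\pi_3$. The element $S(v,w)=(w,-v)$ does not preserve $\Lambda^p$.

(3) Transgression along a circle is induced by a map $R_{2,3}\to R_{1,2}=Y_{1,2}$, which factors through $Y_{2,3}$. For a suitable orientation of the quotient torus, it acts on $\pi_2$ by projecting both $v$ and $w$. Hence it commutes with $S$ up to homotopy. On $\pi_2Y_{1,2}=\Z^2\oplus(\Z^2)^*$, the map $S$ is the exchange of the two summands followed by a change of basis of $\Z^2$. That exchange is the T-duality flip of \cite{BRS,NW}. This proves the claim about transgressions.

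We next compute $H^5(Y)$ for $Y=Y_{2,3}$. A bilinear form on $\pi_2\times\pi_3$ can be written $b((v,w),\beta)=\beta(Av+Bw)$, with integer matrices $A$ and $B$. The condition in \eqref{eq:HY} reads $\det(v,w,Av+Bw)=0$. Separating bidegrees shows that every vector is an eigenvector of $A$ and of $B$, so both are scalar. Therefore
\[
H^5(Y,\Z)=\Z b_1\oplus\Z b_2,\qquad b_1=\beta(v),\quad b_2=\beta(w),\quad S^*b_1=b_2 .
\]
The space $R$ is the fibre of a $k$-invariant $Y\to K(\Z,5)$. Its value on $S^2\times S^3$ is, up to sign, the Whitehead product $[x,\beta]\in\pi_4R$. By \eqref{eq:wh} it equals $\pm b_1$. The Serre spectral sequence of $K(\Z,4)\to R\to Y$ now gives $H^5(R,\Z)=\Z b_2$.

Let $f:X\to Y$ be the truncation of a background. A U-dual is a lift of $S\circ f$ to $R$. It exists if and only if $f^*S^*b_1=f^*b_2$ vanishes.

The universal class $\pi_*(\xi^2)\in H^5(R,\Z)$ is a multiple of $b_2$. To find which one, take
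\begin{equation}\label{eq:example}
X=S^2\times S^3,\qquad P=X\times T,\qquad\xi=u_2\times\iota_w\vol+u_3\times\beta,
\end{equation}
where $u_k$ generates $H^k(S^k)$. Here $b_2$ evaluates to $\beta(w)$. On the other hand $\xi^2=\pm2\beta(w)\,u_2u_3\times\vol$. Hence $\pi_*(\xi^2)=\pm2b_2$, and we set $\omega=\pm b_2$ with the same sign.

(4) Let $W$ be the fibre of $(b_1,b_2):Y\to K(\Z^2,5)$. Since $b_2=S^*b_1$, it is the homotopy pullback of
\[
R\longrightarrow Y\xrightarrow{\ S\ }Y\longleftarrow R .
\]
So two backgrounds are U-dual exactly when they are the two projections of a map $X\to W$. By Proposition~\ref{prop:toral}, $W=|\B T_2\mathbb U_3|$ for a toral 3-group $T_2\mathbb U_3$, and the projections come from homomorphisms to $T_2\DD_3^{F_2}$. Composing them with the map to $T_2\BB_3^{F_2}$ gives the span.

By \eqref{eq:toral}, the first projection exhibits $\B T_2\mathbb U_3$ as the fibre of a map $\B T_2\DD_3^{F_2}\to\B^4U(1)$ representing $\omega$. Since $H^j(X,\underline{U(1)})=H^{j+1}(X,\Z)$ for $j=3,4$, every map $X\to W$ comes from a $T_2\mathbb U_3$-bundle. Finally, every self-equivalence of $Y$ preserves $H^5(Y,\Z)=\Z b_1\oplus\Z b_2$. It therefore lifts to $W$, and so to $T_2\mathbb U_3$. This applies to $SL_2(\Z)$ and to $SL_3(\Z)$, which acts on $v$ and $w$ simultaneously.
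\end{proof}

\begin{remark}
Example \eqref{eq:example} with $\beta(w)\ne0$ has no U-dual. By contrast, every dimensional reduction of an $F_2$-background of degree one has a U-dual, since $H^5(R_{1,2},\Z)=0$ by \eqref{eq:HY}.
\end{remark}

\section{Conclusion and Outlook}

Polynomial cochains extend the square in \eqref{eq:NW} to all degrees, types and fluxes, with semistrict groups and strict homomorphisms. For $p\ge2$ the right leg has no symmetric extension. One can use the asymmetric duals of Theorem~\ref{th:B}. For 2-gerbes over 3-torus bundles one can instead add a trivialization of $\omega$. At the level of differential forms, such a trivialization is what the supergravity equation $\dd G_7=-\tfrac12G_4\wedge G_4$ provides after integration over the fibre. This agrees with the expectation in \cite{GST} that U-duality requires the dual field.

We have not treated connections on the bundles, which \cite{GST} does for $p=2$ in type $F_2$. Nor have we constructed U-duality for $n\ge4$. By Theorem~\ref{th:C}(2), that would require changing the underlying 2-group as well.

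\appendix

\section{Checking that the groups are semistrict Lie $(p+1)$-groups}\label{app}

\emph{Smooth structure.} The group $K^p_\DD(\Delta^m)$ is the quotient of a finite-dimensional vector space by a discrete subgroup. So $(T_p\DD^{F_i}_{n,G})_m$ is a closed subgroup of the finite-dimensional Lie group $\sT_m\ltimes K_\DD^p(\Delta^m)$, and is a Lie group.

The family $t\mapsto t^*\gamma-\gamma$ has class zero in the sheaf $H^{p+1}(K_\DD)$. It therefore has smooth primitives locally in $t$, which means that the projection to $\sT_m$ has local sections. Their images are local sections for $\XX=\BB$. There the kernel of the projection is $D^{-1}(L^{p+1})/L^p$, which is locally isomorphic to the Fr\'echet space $\ker D\subset E^p_\BB(\Delta^m)$. This gives charts in which the group operations and the simplicial maps are smooth.

\emph{Moore complex.} Let $(t,c)\in N_m$ with $m>p\ge1$. Then $\partial_1t=\partial_2t=0$, so $t=0$ and $Dc=0$. Moreover $c_\sigma=0$ whenever $\sigma$ misses one of the vertices $1,\dots,m$. All components of $c$ have \v Cech degree at most $p$. So $c=0$, unless $m=p+1$, in which case only the function $c_\sigma$ with $\sigma=(1,\dots,p+1)$ can be nonzero. The equation $Dc=0$ on the top simplex of $\Delta^{p+1}$ then reads $\partial_0^*c_\sigma=0$. Applying $s_0^*$ gives $c_\sigma=0$.

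\begin{thebibliography}{99}

\bibitem{Bu} S.~Bunk, \emph{Principal $\infty$-bundles and smooth string group models}, arXiv:2008.12263.

\bibitem{BMS} S.~Bunk, L.~M\"uller and R.~J.~Szabo, \emph{Smooth 2-group extensions and symmetries of bundle gerbes}, arXiv:2004.13395.

\bibitem{BSh} S.~Bunk and C.~S.~Shahbazi, \emph{Higher geometric structures on manifolds and the gauge theory of Deligne cohomology}, arXiv:2304.06633.

\bibitem{BRS} U.~Bunke, P.~Rumpf and T.~Schick, \emph{The topology of T-duality for $T^n$-bundles}, arXiv:math/0501487.

\bibitem{BS} U.~Bunke and T.~Schick, \emph{On the topology of T-duality}, arXiv:math/0405132.

\bibitem{Co} D.~Conduch\'e, \emph{Modules crois\'es g\'en\'eralis\'es de longueur 2}, J. Pure Appl. Algebra 34 (1984), 155--178.

\bibitem{Ek} T.~Ekedahl, \emph{On minimal models in integral homotopy theory}, arXiv:math/0107004.

\bibitem{FRS} D.~Fiorenza, C.~L.~Rogers and U.~Schreiber, \emph{Higher $U(1)$-gerbe connections in geometric prequantization}, Rev. Math. Phys. 28 (2016).

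\bibitem{GST} G.~Gagliardo, C.~Saemann and R.~Tellez-Dominguez, \emph{Differential $T_2$-duality and spans of principal 3-bundles with connections}, arXiv:2610.12383.

\bibitem{GSS} G.~Giotopoulos, H.~Sati and U.~Schreiber, \emph{Super-Lie$_\infty$ T-duality and M-theory}, arXiv:2411.10260.

\bibitem{HT} C.~M.~Hull and P.~K.~Townsend, \emph{Unity of superstring dualities}, Nucl. Phys. B 438 (1995), 109--137.

\bibitem{KS} H.~Kim and C.~Saemann, \emph{Non-geometric T-duality as higher groupoid bundles with connections}, arXiv:2204.01783.

\bibitem{KSZ} D.~Kubrak, G.~Shuklin and A.~Zakharov, \emph{Derived binomial rings I: integral Betti cohomology of log schemes}, arXiv:2308.01110.

\bibitem{NSS} T.~Nikolaus, U.~Schreiber and D.~Stevenson, \emph{Principal $\infty$-bundles: general theory} and \emph{Principal $\infty$-bundles: presentations}, J. Homotopy Relat. Struct. 10 (2015).

\bibitem{NW} T.~Nikolaus and K.~Waldorf, \emph{Higher geometry for non-geometric T-duals}, arXiv:1804.00677.

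\bibitem{SV} H.~Sati and A.~A.~Voronov, \emph{Mysterious triality and the exceptional symmetry of loop spaces}, arXiv:2408.13337.

\bibitem{SP} C.~Schommer-Pries, \emph{Central extensions of smooth 2-groups and a finite-dimensional string 2-group}, arXiv:0911.2483.

\bibitem{TD} R.~Tellez-Dominguez, \emph{Weak Lie 3-groups, 2-gerbes over torus fibrations of type $F_1$, and T-duality}, arXiv:2609.04934.

\bibitem{Wa} K.~Waldorf, \emph{Categorical symmetries of T-duality}, arXiv:2202.09187.

\end{thebibliography}

\end{document}
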